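\documentclass[pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Dispersive free Fock parafermions of any order in a dissipative chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fock parafermions of order $n$ are free when their energies are sums of single-particle levels, each filled at most $n-1$ times. Chains with such a spectrum and a dispersive band have so far been found only when $n$ is a power of two, while the known dissipative chain for general $n$ has no band. Here we construct, for every $n$ and every open tight-binding chain, a Lindblad equation with exponentially decaying couplings whose entire spectrum is that of free Fock parafermions in the band of this chain. We also give a Hermitian free model with $1/r$ hopping for every $n$, and we prove that for $n=3$ nearest-neighbor terms alone are not enough.
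\end{abstract}

\maketitle

\section{Introduction}

Quasiparticles that are neither bosons nor fermions are of interest both as a basic feature of low-dimensional matter and as a resource for quantum computing~\cite{AliceaFendley}. Fock parafermions (FPFs) are among the simplest of them: they have a vacuum and a particle number, and one orbital holds up to $n-1$ particles~\cite{Cobanera}. Unlike bosons and fermions, they do not become free when the Hamiltonian is quadratic. Even their tight-binding chain is nonintegrable~\cite{Rossini}.

Several free models of a related kind are known. Baxter's clock chain~\cite{Baxter,Fendley} and its extensions~\cite{Mann,LiBatchelor} have additive complex spectra, but they are non-Hermitian and their ${\mathbb Z}_n$ charge is not a particle number. The paraparticles of Ref.~\cite{WangHazzard} are free, but obey exclusion rules of a different type.

Two works address FPFs directly. Mastiukova, Kurlov, Gritsev, and Fedorov~\cite{MKGF} used losses to cancel one direction of hopping, and obtained a Liouvillian with an additive spectrum for every $n$. Their effective Hamiltonian is triangular. Its levels therefore belong to individual sites and coincide throughout the bulk, so that no band forms. McCann~\cite{McCann} obtained a dispersive band with Gentile statistics~\cite{Gentile} when $n$ is a power of two, by splitting each FPF into fermions. He left open whether this is possible for prime $n>2$, where no splitting exists.

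Here we show that it is possible for all $n$. Given any open tight-binding chain, we write down a Hamiltonian and loss operators, with exponentially decaying couplings, for which the whole Liouvillian spectrum is generated by FPFs that fill the levels of this chain independently. We also find a Hermitian free model with long-range hopping. Finally, we prove for $n=3$ that a band which survives arbitrary site energies cannot be obtained from nearest-neighbor terms, Hermitian or not.

Our tool is the algebra of Dunkl--Cherednik operators~\cite{Dunkl,Cherednik}. Its relation to the Calogero--Moser Lax matrix is due to Etingof and Ginzburg~\cite{EG}, and Chalykh~\cite{Chalykh} used it to construct Lax matrices on general Weyl orbits. The identity of Sec.~\ref{sec:dunkl} belongs to that theory, and we prove it only to keep the paper self-contained. To our knowledge, its use for FPFs, the resulting short-range dissipative chain, and the nearest-neighbor obstruction are new.

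\section{Fock parafermions}

Consider $L$ sites with Fock states $\ket{\bm m}=\ket{m_1,\dots,m_L}$, where $0\le m_j\le n-1$. Let $N_j$ count the particles on site $j$, and put ${\cal N}=\sum_jN_j$, $\omega=e^{2\pi i/n}$, and $Z_j=\omega^{N_j}$. With the lowering operator $\Sigma_j^-=\sum_{m\ge1}\ket{m-1}\bra{m}_j$, the FPF annihilation operator is $F_j=Z_1\cdots Z_{j-1}\Sigma_j^-$. For $1\le m\le n-1$ and $j<l$ one has~\cite{Cobanera}
\begin{equation}\label{algebra}
\begin{gathered}
F_j^n=0,\qquad F_j^{\dag m}F_j^m+F_j^{n-m}F_j^{\dag (n-m)}=1,\\
F_jF_l=\omega F_lF_j,\qquad F_j^\dag F_l=\omega^{-1}F_lF_j^\dag ,
\end{gathered}
\end{equation}
and $N_j=\sum_{m=1}^{n-1}F_j^{\dag m}F_j^m$.

For $j\ne l$ and $0\le p<q\le n-1$ we define
\begin{equation}
T_{jl}^{pq}=\ket{q}\bra{p}_j\otimes\ket{p}\bra{q}_l .
\end{equation}
This operator exchanges the occupations $p$ and $q$ by moving $q-p$ particles from $l$ to $j$. It equals the hopping term $F_j^{\dag(q-p)}F_l^{q-p}$ times a function of the occupations of the sites from $j$ to $l$. Note that $(T_{jl}^{pq})^\dag=T_{lj}^{pq}$.

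Let a number-conserving operator have a one-particle block with eigenvalues $\varepsilon_1,\dots,\varepsilon_L$. We call it \emph{free} if, for every $N$, its $N$-particle eigenvalues, counted with multiplicity, are
\begin{equation}\label{gentile}
E_{\bm m}=\sum_{k=1}^Lm_k\varepsilon_k,\quad 0\le m_k\le n-1,\quad \sum_km_k=N .
\end{equation}
This is the single-particle spectrum considered in Ref.~\cite{McCann}.

\section{The Model}\label{sec:model}

We start from a tridiagonal $L\times L$ matrix $h$ with real site energies $h_{jj}=u_j$ and hoppings $h_{j,j+1}=h_{j+1,j}=t_j>0$. Every connected Hermitian open chain takes this form after a change of phases. The levels $\varepsilon_k$ of $h$ are real and distinct. For a uniform chain, $\varepsilon_k=u+2t\cos[\pi k/(L+1)]$.

Fix an energy $J>t_{\max}=\max_jt_j$. For $j<l$ put $U_{jl}=t_jt_{j+1}\cdots t_{l-1}/J^{\,l-j}$, and for $p<q$ put
\begin{equation}
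\sigma_{pq}=\varphi_q-\varphi_p,\quad \varphi_0=0,\quad \varphi_m=1+\frac{m-1}{n-1}\ \ (m\ge1).
\end{equation}
We need two diagonal projectors, both depending on $j,l,p,q$. The projector $\Pi^{\rm out}$ requires every site strictly between $j$ and $l$ to have occupation less than $p$ or greater than $q$. The projector $\Pi^{\rm in}$ requires every such site to have occupation strictly between $p$ and $q$. For adjacent sites both equal $1$. The model is built on the operator
\begin{equation}\label{K}
\begin{aligned}
K=\sum_ju_jN_j&+J\sum_{j<l}\sum_{p<q}(q-p)\Big[U_{jl}^{\sigma_{pq}}\,T_{jl}^{pq}\,\Pi^{\rm out}\\
&-(-1)^{l-j}\,U_{jl}^{2-\sigma_{pq}}\,T_{lj}^{pq}\,\Pi^{\rm in}\Big].
\end{aligned}
\end{equation}

On states with at most one particle per site, only the terms with $p=0$, $q=1$, $l=j+1$ act, and their amplitude is $t_j$. Thus the one-particle block of $K$ is exactly $h$. Both $\sigma_{pq}$ and $2-\sigma_{pq}$ are at least $1/(n-1)$. Hence a term of range $r=l-j$ has amplitude at most
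\begin{equation}\label{decay}
(q-p)Jv^r,\qquad v=(t_{\max}/J)^{1/(n-1)}<1 .
\end{equation}
For $n=3$ there are only three processes of range $r>1$. A particle can hop left onto an empty site across doubly occupied sites. A particle can hop left from a doubly to a singly occupied site across empty sites. A pair can hop right across singly occupied sites.

Our main claim, proved in Sec.~\ref{sec:spectrum}, is that \emph{$K$ is free and diagonalizable for all $n$, $L$, $u_j$, and $t_j$}.

For $n>2$ the operator $K$ is not Hermitian, so we realize it in an open system. The Lindblad equation reads
\begin{equation}\label{lindblad}
\partial_t\rho={\cal L}\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dag)+\sum_\mu L_\mu\rho L_\mu^\dag ,
\end{equation}
with $H_{\rm eff}=H-\frac i2\sum_\mu L_\mu^\dag L_\mu$. We take $H=(K+K^\dag)/2$.

To define the jumps, write the off-diagonal part of Eq.~(\ref{K}) as $\sum_\nu\kappa_\nu T_\nu$, with the projector $\Pi$ included in $T_\nu$. The term $T_\nu$ moves $\ell$ particles from a site $s$ to a site $e$, where $\ell,s,e$ depend on $\nu$. The operators $Q_\nu=T_\nu^\dag T_\nu$ and $Q'_\nu=T_\nu T_\nu^\dag$ are diagonal projectors. They fix the occupation of site $s$ and of site $e$, respectively, to $q\ge\ell$. In particular, $Q_\nu\le N_s$ and $Q'_\nu\le N_e$. We choose
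\begin{equation}\label{jumps}
\begin{aligned}
L_\nu&=\sqrt{|\kappa_\nu|}\,\Big[(\Sigma_s^-)^\ell Q_\nu-i\frac{\kappa_\nu^*}{|\kappa_\nu|}(\Sigma_e^-)^\ell Q'_\nu\Big],\\
L'_\nu&=\sqrt{|\kappa_\nu|}\,\Sigma_s^-\sqrt{N_s-Q_\nu},\\
L''_\nu&=\sqrt{|\kappa_\nu|}\,\Sigma_e^-\sqrt{N_e-Q'_\nu},\\
L^{0}_j&=\sqrt{\Gamma-\Gamma_j}\,\Sigma_j^-\sqrt{N_j}.
\end{aligned}
\end{equation}
Here $\Gamma_j$ is the sum of $|\kappa_\nu|$ over all terms with $s=j$ or $e=j$, and $\Gamma>0$ is any rate with $\Gamma\ge\max_j\Gamma_j$. Equation~(\ref{decay}) and $\sum_{p<q}(q-p)=n(n^2-1)/6$ give
\begin{equation}\label{Gamma}
\Gamma_j\le\frac23\,n(n^2-1)\,\frac{Jv}{1-v},
\end{equation}
so $\Gamma$ can be chosen independently of $L$.

The operator $L_\nu$ makes two loss channels interfere, as in Refs.~\cite{Metelmann,MKGF}. The other jumps make the remaining loss uniform. For the cost of such a uniform loss in one-particle problems, see Ref.~\cite{Mastiukova26}. Each jump acts on a finite interval, at a rate that falls exponentially with its length. One may multiply each jump by the appropriate power of the string of $Z$'s to the left of its interval. It then becomes a polynomial in the FPF operators of that interval, and nothing below changes.

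Since $Q'_\nu(\Sigma_e^-)^{\dag\ell}(\Sigma_s^-)^\ell Q_\nu=T_\nu$, we have
\begin{equation}
L_\nu^\dag L_\nu=|\kappa_\nu|(Q_\nu+Q'_\nu)+i(\kappa_\nu T_\nu-\kappa_\nu^*T_\nu^\dag).
\end{equation}
The jumps $L'_\nu$ and $L''_\nu$ contribute $|\kappa_\nu|(N_s-Q_\nu)$ and $|\kappa_\nu|(N_e-Q'_\nu)$, and $L_j^0$ contributes $(\Gamma-\Gamma_j)N_j$. The total is $i(K-K^\dag)+\Gamma{\cal N}$, and therefore
\begin{equation}\label{Heff}
H_{\rm eff}=K-\frac{i\Gamma}2\,{\cal N}.
\end{equation}

\section{Spectrum of the effective Hamiltonian}\label{sec:spectrum}

We first solve a chain with hopping between all pairs of sites, and then obtain $K$ from it as a limit. Both operators only rearrange the occupations. We can thus work in a \emph{sector}, spanned by the rearrangements $\bm m$ of a fixed list $c_1\ge\dots\ge c_L$.

\subsection{A long-range chain}\label{sec:dunkl}

Let $z_1,\dots,z_L$ be distinct complex numbers, and let $g$, $u_j$, and $a_0,\dots,a_{n-1}$ be arbitrary. Define
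\begin{gather}
\tilde h_{jj}=u_j,\qquad \tilde h_{jl}=\frac{g\,z_j}{z_j-z_l}\quad(j\ne l),\label{lax}\\
\tilde K[a]=\sum_ju_j\,a_{N_j}+\sum_{j\ne l}\tilde h_{jl}\sum_{p<q}(a_q-a_p)\,T_{jl}^{pq}.\label{Ktilde}
\end{gather}
Let $\tilde\varepsilon_k$ be the eigenvalues of $\tilde h$. We show that in every sector
\begin{equation}\label{master}
\det\big(E-\tilde K[a]\big)=\prod_{\bm m}\Big(E-\sum_ka_{m_k}\tilde\varepsilon_k\Big).
\end{equation}
For $a_m=m$ the one-particle block is $\tilde h$, so Eq.~(\ref{master}) says that $\tilde K$ is free.

\emph{Commuting operators.} Place distinct labels $\alpha=1,\dots,L$ on the sites, with label $\alpha$ on site $x_\alpha$. Let $W$ be the space of functions of the permutation $x$, and let $s_{\alpha\beta}$ exchange the arguments $x_\alpha$ and $x_\beta$. The multiplication operators $\theta_{\alpha\beta}=z_{x_\alpha}/(z_{x_\alpha}-z_{x_\beta})$ obey
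\begin{equation}\label{theta}
\theta_{12}+\theta_{21}=1,\qquad \theta_{12}\theta_{23}=\theta_{13}(\theta_{12}+\theta_{23}-1),
\end{equation}
and likewise for other distinct labels. For $\alpha<\beta$ put $r_{\alpha\beta}=-r_{\beta\alpha}=\theta_{\alpha\beta}s_{\alpha\beta}$. The Dunkl--Cherednik operators are
\begin{equation}
y_\alpha=u_{x_\alpha}+g\sum_{\beta\ne\alpha}r_{\alpha\beta}.
\end{equation}
Their commutators are
\begin{equation}
[y_\alpha,y_\beta]=-g[u_{x_\alpha}+u_{x_\beta},r_{\alpha\beta}]+g^2\sum_{\gamma\ne\alpha,\beta}Y_{\alpha\beta\gamma},
\end{equation}
where $Y_{\alpha\beta\gamma}=[r_{\alpha\beta},r_{\alpha\gamma}]+[r_{\alpha\beta},r_{\beta\gamma}]+[r_{\alpha\gamma},r_{\beta\gamma}]$. The first term vanishes. The expression $Y$ is totally antisymmetric, so it suffices to consider increasing labels:
\begin{equation}
\begin{aligned}
Y_{123}={}&(\theta_{12}\theta_{23}-\theta_{13}\theta_{23}+\theta_{13}\theta_{21})\,s_{12}s_{13}\\
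&+(\theta_{12}\theta_{13}-\theta_{13}\theta_{32}-\theta_{12}\theta_{23})\,s_{13}s_{12}.
\end{aligned}
\end{equation}
Both brackets are zero by Eq.~(\ref{theta}). Thus the $y_\alpha$ commute.

Next, let $s=s_{\alpha,\alpha+1}$. The first relation in Eq.~(\ref{theta}) gives $sy_\alpha s=y_{\alpha+1}+gs$. Moreover, $s$ commutes with $y_\alpha+y_{\alpha+1}$ and with every other $y_\beta$. It follows that $\Phi_\alpha=s(y_\alpha-y_{\alpha+1})-g$ satisfies
\begin{equation}\label{intertwiner}
\Phi_\alpha y_\alpha=y_{\alpha+1}\Phi_\alpha,\qquad \Phi_\alpha y_{\alpha+1}=y_\alpha\Phi_\alpha,
\end{equation}
and commutes with the other $y_\beta$.

\emph{Relation to the chain.} A permutation $x$ defines a Fock state $\bm m(x)$ through $m_{x_\alpha}=c_\alpha$. This gives an injective map $\iota$ from the sector to $W$, namely $(\iota\psi)(x)=\psi(\bm m(x))$. We have
\begin{equation}
\sum_\alpha a_{c_\alpha}y_\alpha=\sum_\alpha a_{c_\alpha}u_{x_\alpha}+g\sum_{\alpha<\beta}(a_{c_\alpha}-a_{c_\beta})\,\theta_{\alpha\beta}s_{\alpha\beta}.
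\end{equation}
Only pairs with $c_\alpha>c_\beta$ contribute. Such a pair reproduces the term of Eq.~(\ref{Ktilde}) with $j=x_\alpha$, $l=x_\beta$, $q=c_\alpha$, and $p=c_\beta$. Therefore
\begin{equation}\label{lift}
\Big(\sum_\alpha a_{c_\alpha}y_\alpha\Big)\,\iota=\iota\,\tilde K[a].
\end{equation}

\emph{Eigenvalues.} Take distinct $u_j$ and small $g$. A generic combination of the $y_\alpha$ has simple spectrum at $g=0$, and hence also nearby. Its eigenvectors $v_x$ are then joint eigenvectors, with
\begin{equation}
y_\alpha v_x=\eta_\alpha(x)v_x,\qquad \eta_\alpha(x)=u_{x_\alpha}+O(g).
\end{equation}
The operator $\Phi_\alpha$ is invertible at $g=0$, so $\Phi_\alpha v_x\ne0$. By Eq.~(\ref{intertwiner}), this is a joint eigenvector with $\eta_\alpha$ and $\eta_{\alpha+1}$ exchanged. It must be the one whose permutation has $x_\alpha$ and $x_{\alpha+1}$ exchanged. Adjacent exchanges generate all permutations, so $\eta_\alpha(x)$ depends only on the site $x_\alpha$. Call its value at site $j$ simply $\eta_j$.

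By Eq.~(\ref{lift}), every eigenvalue of $\tilde K[a]$ in the sector has the form $\sum_ja_{m_j}\eta_j$. For generic $u$ and $a$, these numbers are distinct at $g=0$, where they are the diagonal entries of $\tilde K[a]$. By continuity, each $\bm m$ occurs exactly once for small $g$. The one-particle sector with $a_m=m$ identifies the $\eta_j$ with the eigenvalues of $\tilde h$.

This proves Eq.~(\ref{master}) on an open set of parameters $(g,u,a)$. Its right side is symmetric in the $\tilde\varepsilon_k$, so both sides are polynomials in these parameters. Hence the identity holds everywhere.

\emph{Diagonalizability.} For $n=L$ and $c_\alpha=L-\alpha$, the map $\iota$ is bijective, and $\tilde K[a]$ is an arbitrary linear combination of the $y_\alpha$. If the $\tilde\varepsilon_k$ are distinct, Eq.~(\ref{master}) shows that a generic combination has simple spectrum. The commuting $y_\alpha$ are then simultaneously diagonalizable. By Eq.~(\ref{lift}), $\tilde K[a]$ is diagonalizable for every $n$ and in every sector.

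\subsection{The tight-binding limit}

We now set $z_1=1$ and $z_{j+1}/z_j=-t_j^2/g^2$, and let $g\to\infty$. This is the limit that takes the Calogero--Moser system to the Toda chain~\cite{Inozemtsev}. Related limits of Dunkl operators were studied in Ref.~\cite{CherednikOrr}. For $r=l-j>0$ and $\tau_{jl}=t_j\cdots t_{l-1}$, Eq.~(\ref{lax}) gives, up to factors $1+O(g^{-2})$,
\begin{equation}\label{asym}
\tilde h_{jl}=g,\qquad \tilde h_{lj}=(-1)^{r-1}\tau_{jl}^2\,g^{1-2r}.
\end{equation}

To remove the divergence, let $I(\bm m)$ be the number of pairs $j<l$ with $m_j>m_l$, and consider $g^{-I}\tilde K[a]\,g^{I}$. For $j<l$, the operator $T_{jl}^{pq}$ raises $I$ by
\begin{equation}
\Delta=1+\sum_{j<j'<l}\chi(m_{j'}).
\end{equation}
Here $\chi(m)=2$ for $p<m<q$, $\chi(p)=\chi(q)=1$, and $\chi(m)=0$ otherwise. The reverse move $T_{lj}^{pq}$ lowers $I$ by the same amount.

After the conjugation, the two moves scale as $g^{1-\Delta}$ and $g^{1-2r+\Delta}$. Since $1\le\Delta\le2r-1$, both have finite limits. The first survives exactly when $\Delta=1$, which is the condition $\Pi^{\rm out}$. The second survives exactly when $\Delta=2r-1$, which is the condition $\Pi^{\rm in}$. For distinct occupations these are the selection rules of the quantum Bruhat graph~\cite{BFP}. For $a_m=m$ the limit is
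\begin{equation}\label{Kinf}
\begin{aligned}
K_\infty=\sum_ju_jN_j+\sum_{j<l}\sum_{p<q}(q-p)\Big[T_{jl}^{pq}\,\Pi^{\rm out}&\\
-(-1)^{l-j}\tau_{jl}^2\,T_{lj}^{pq}\,\Pi^{\rm in}&\Big].
\end{aligned}
\end{equation}
Its one-particle block is tridiagonal with off-diagonal entries $1$ and $t_j^2$, and so is similar to $h$. Thus $\tilde\varepsilon_k\to\varepsilon_k$, and the limit of Eq.~(\ref{master}) shows that $K_\infty$ is free.

Diagonalizability also survives. The limit exists for all $n$ and $a$. In particular it exists for the $y_\alpha$, with $I(x)$ computed from the occupations $L-\alpha$. The limiting $y_\alpha$ commute and obey Eq.~(\ref{master}) with the distinct levels $\varepsilon_k$, so they are simultaneously diagonalizable. The conjugated map $\iota$ has nonzero entries $g^{I(\bm m(x))-I(x)}$. One has $I(x)\ge I(\bm m(x))$, with equality for exactly one $x$ over each $\bm m$: the one with no inversions among labels of equal occupation. Hence $\iota$ has an injective limit. By Eq.~(\ref{lift}), $K_\infty$ is a restriction of a diagonalizable operator, and is itself diagonalizable.

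It remains to make the amplitudes decay. We use an imaginary gauge transformation~\cite{HatanoNelson}, here nonlinear in the occupations:
\begin{equation}
D(\bm m)=J^{I(\bm m)}\prod_jw_j^{\varphi_{m_j}},\qquad \frac{w_j}{w_{j+1}}=\frac{t_j}{J},\quad w_j>0 .
\end{equation}
In $DK_\infty D^{-1}$ the leftward term acquires the factor $JU_{jl}^{\sigma_{pq}}$. In the rightward term, $\tau_{jl}^2$ becomes
\begin{equation}
\tau_{jl}^2\,J^{1-2r}\,U_{jl}^{-\sigma_{pq}}=JU_{jl}^{2-\sigma_{pq}}.
\end{equation}
Thus $DK_\infty D^{-1}=K$, which proves the claim of Sec.~\ref{sec:model}.

As an example, take $n=L=3$ and $u_j=0$. The levels are $0$ and $\pm\epsilon$, with $\epsilon^2=t_1^2+t_2^2$. Equation~(\ref{Kinf}) gives
\begin{equation}
\begin{aligned}
K_\infty^2\ket{012}&=\epsilon^2\ket{012}+3\ket{120}+3\ket{201},\\
K_\infty^2\ket{120}&=(t_1^2+4t_2^2)\ket{120}+3t_2^2\ket{201},\\
K_\infty^2\ket{201}&=3t_1^2\ket{120}+(4t_1^2+t_2^2)\ket{201}.
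\end{aligned}
\end{equation}
This matrix has eigenvalues $\epsilon^2,\epsilon^2,4\epsilon^2$, in agreement with the energies $\pm\epsilon,\pm\epsilon,\pm2\epsilon$ that Eq.~(\ref{gentile}) predicts for this sector.

\section{Liouvillian spectrum and free Fock parafermions}

Since $K$ is free and diagonalizable, there is an invertible $S$, commuting with ${\cal N}$, such that $S^{-1}KS=\sum_k\varepsilon_kN_k$. The mode operators $\Psi_k=SF_kS^{-1}$ and $\bar\Psi_k=SF_k^\dag S^{-1}$ satisfy the FPF algebra~(\ref{algebra}), and
\begin{equation}
H_{\rm eff}=\sum_k\Big(\varepsilon_k-\frac{i\Gamma}2\Big)\sum_{m=1}^{n-1}\bar\Psi_k^m\Psi_k^m .
\end{equation}
They take the place of the Fourier components of $F_j$, which fail to obey this algebra.

To pass to the Liouvillian we use the argument of Ref.~\cite{Torres}. The operators $S\ket{\bm m}\bra{\bm m'}S^\dag$ form a basis of eigenvectors of the first term of Eq.~(\ref{lindblad}). Grade them by $M=\sum_k(m_k+m'_k)$. Each jump in Eq.~(\ref{jumps}) removes a definite, positive number of particles, so the second term strictly lowers $M$. Hence ${\cal L}$ is triangular in this basis, and its $n^{2L}$ eigenvalues are
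\begin{equation}\label{liouvillian}
\lambda_{\bm m,\bm m'}=-i\sum_k(m_k-m'_k)\,\varepsilon_k-\frac\Gamma2\sum_k(m_k+m'_k),
\end{equation}
with $0\le m_k,m'_k\le n-1$. No postselection is involved.

The vacuum is the unique steady state, and the gap is $\Gamma/2$. The block of ${\cal L}$ with a given $M$ is diagonal, and its eigenvalues have real part $-\Gamma M/2$. Different blocks therefore share no eigenvalue, and ${\cal L}$ is diagonalizable.

In the chain of Ref.~\cite{MKGF}, by comparison, all particles oscillate at site-independent frequencies. Its one-particle block is bidiagonal with $L-2$ equal diagonal entries, and so has no eigenbasis when $L\ge4$ and the hopping is nonzero. The frequencies in Eq.~(\ref{liouvillian}) are instead those of a chain $h$ of our choice, which may be uniform, dimerized, or disordered.

\section{Hermiticity and the range of hopping}

Dissipation can be traded for long-range hopping. In Eqs.~(\ref{lax}) and~(\ref{Ktilde}), take $a_m=m$, real $g$ and $u_j$, and $|z_j|=1$. Then $\tilde h_{lj}^*=\tilde h_{jl}$, so
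\begin{equation}\label{hermitian}
\tilde K=\sum_ju_jN_j+\sum_{j\ne l}\tilde h_{jl}\sum_{p<q}(q-p)\,T_{jl}^{pq}
\end{equation}
is \emph{Hermitian and free for every $n$ and all site energies}. Its grand partition function is exactly that of the ideal Gentile gas,
\begin{equation}
{\rm Tr}\,e^{-\beta(\tilde K-\mu{\cal N})}=\prod_k\sum_{m=0}^{n-1}e^{-\beta m(\tilde\varepsilon_k-\mu)}.
\end{equation}
Here $S$ can be taken unitary, so that $\bar\Psi_k=\Psi_k^\dag$.

For $z_j=e^{2\pi ij/L}$ and $u_j=0$, this is a translation-invariant ring with
\begin{equation}
\tilde h_{jl}=\frac g2\Big[1+i\cot\frac{\pi(l-j)}L\Big],\qquad \tilde\varepsilon_k=g\Big(k-\frac{L+1}2\Big).
\end{equation}
The hopping falls as the inverse chord distance, and the band is linear. At this point $\tilde K$ is closely related to the Yangian charges of the Haldane--Shastry and spin Calogero--Sutherland models~\cite{BGHP,Uglov}.

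It is natural to ask whether the terms of range $r>1$ could be avoided altogether, as they are in Ref.~\cite{McCann} for $n=4$. For $n=3$ they cannot. Let $K_0$ be any number-conserving sum of one-site and nearest-neighbor operators, not necessarily Hermitian or uniform. Let $b_j$ be the product of its two one-particle hopping amplitudes across bond $j$. \emph{If $n=3$ and $K_0+\sum_ju_jN_j$ is free for all $u_j$, then $b_jb_{j+1}=0$ for every $j$.} The one-particle levels then belong to single sites or to pairs of sites. The chain of Ref.~\cite{MKGF} has $b_j=0$ on every bond.

To prove this, suppose that two adjacent bonds have $b_1b_2\ne0$, and number their sites $1,2,3$. By rescaling, $\xi K_0+\sum_ju_jN_j$ is free for all $\xi$. For generic $u$ and small $\xi$, its eigenvalues ${\cal E}_{\bm m}$ are labeled by Fock states. Freeness means that
\begin{equation}\label{additive}
{\cal E}_{\bm m}=\sum_jm_j\,{\cal E}_{\bm e_j},
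\end{equation}
where $\bm e_j$ has one particle on site $j$. Each Taylor coefficient in $\xi$ is a rational function of $u$. Perturbation theory expresses it through closed walks that start at $\bm m$, with a denominator $(\bm m-\bm m')\cdot\bm u$ for each visited state $\bm m'\ne\bm m$.

A pole at $u_j=u_{j+r}$ requires $\bm m'$ to differ from $\bm m$ only by a transfer of $\ell$ particles between these two sites. Such a closed walk has at least $2r$ steps. At order $\xi^{2r}$, the residue thus comes only from a shortest transfer and its return. We compare these residues in Eq.~(\ref{additive}) for $r=1,2$, with all unlisted sites empty.

Call the product of the forward and backward matrix elements of a transition its weight. On bond $j$, write the weights of $20\leftrightarrow11$, $11\leftrightarrow02$, and $20\leftrightarrow02$ as $A_jb_j$, $B_jb_j$, and $4C_jb_j$. For $r=1$, a transfer contributes its weight times $\pm1/\ell$, with the plus sign for motion to the right. The states $20$ and $11$ give
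\begin{equation}\label{r1}
A_j+2C_j=2,\qquad B_j=A_j .
\end{equation}

For $r=2$ and an empty middle site, the $\ell$ particles must pass through that site together. They contribute the product of the two weights times $\pm\ell^{-3}(u_1-u_2)^{-2}$. The right side of Eq.~(\ref{additive}) has residue $(m_1-m_3)b_1b_2(u_1-u_2)^{-2}$. The states $101$, $200$, and $201$ then give
\begin{equation}\label{r2}
B_2=A_1,\qquad A_1+2C_1C_2=2,\qquad A_1B_2=1 .
\end{equation}
The first of these and Eq.~(\ref{r1}) imply $A_1=A_2=B_2\equiv A$ and $C_1=C_2\equiv C$. The second then gives $C^2=C$, so $A=0$ or $A=2$. The third requires $A^2=1$, a contradiction.

\section{Conclusions}

We have shown that free Fock parafermions with a dispersive band exist for every order $n$, including odd primes. For any open tight-binding chain, Eqs.~(\ref{K}) and~(\ref{jumps}) define an open system with exponentially decaying couplings and the exact Liouvillian spectrum~(\ref{liouvillian}). Equation~(\ref{hermitian}) gives a closed system with exact Gentile statistics. For $n=3$ and arbitrary site energies, we have also shown that couplings beyond nearest neighbors are necessary.

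Each construction has a cost. The dissipative chain uses a uniform loss, and our sufficient rate~(\ref{Gamma}) exceeds the hopping amplitude. The Hermitian chain has $1/r$ hopping. When $n$ is not a power of two, it remains open whether a dispersive free model can have strictly finite range, or can be both Hermitian and short-ranged.

\end{document}
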